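# Incompressible glass of interacting bosons in a lattice with binary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the one-dimensional Bose-Hubbard model with a binary random potential is studied rigorously at finite repulsion $U$. It is proved, for all couplings, that the compressibility is exactly zero at almost every chemical potential where the inverse localization length exceeds the Shannon entropy of the disorder. For strong impurities or weak hopping, this condition holds outside a set of chemical potentials whose measure is smaller than any power of the small parameter. The density nevertheless increases strictly across explicit gapless windows, and is nowhere Lipschitz there. The glass is therefore gapless and, for most chemical potentials, incompressible, without particle-hole symmetry. For this model, such behavior was previously established only in the hard-core limit, where the bosons are free fermions.

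## I. Introduction

Repulsive bosons in a random lattice potential have three standard phases at zero temperature: the superfluid, the Mott insulator and the Bose glass [1]. The two insulators are distinguished by the gap and by the compressibility $\kappa=dn/d\mu$. The Mott insulator has a gap and $\kappa=0$, whereas the Bose glass is gapless and is taken to have $\kappa>0$. A gapless insulator with $\kappa=0$ is called a Mott glass. It is usually tied to commensurate filling and particle-hole symmetry [2,3], although two-dimensional simulations with a random potential have also shown an anomalously small $\kappa$ [4].

Heavy impurity atoms frozen in an optical lattice produce a potential with only two values. Mering and Fleischhauer [5] found numerically that correlations decay exponentially between the Mott lobes of this model, and classified these regions as partially compressible. Gutzwiller theory gives the same classification [6]. Krutitsky, Thorwart, Egger and Graham [7] computed $n(\mu)$ for hard-core bosons in one dimension. They observed quasi-plateaus inside the glass, on which $\kappa$ is extremely small.

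In the hard-core limit, $n(\mu)$ is the integrated density of states of the Anderson-Bernoulli model. This function is singular continuous at strong disorder, by results of Carmona, Klein and Martinelli [8] and of Martinelli and Micheli [9]. Their argument compares the Lyapunov exponent with the number of disorder configurations, and it relies on single-particle eigenfunctions and transfer matrices. We know of no corresponding result at finite $U$, where these tools are unavailable.

Here we carry that comparison over to the interacting chain at positive density. We define a many-body inverse localization length $\gamma(\mu)$ and prove three results.

1. For all couplings, $\kappa=0$ at almost every $\mu$ where $\gamma$ exceeds the entropy per site of the disorder.
2. For strong impurities, weak hopping or dilute impurities, this condition fails only on a very small set of $\mu$.
3. The condition holds on most of certain explicit gapless windows, so the vanishing of $\kappa$ is not due to a Mott gap.

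Section II defines the model. Section III derives an inequality that replaces the resolvent identity, and Sec. IV uses it to construct $\gamma$. The first result is proved in Sec. V and the other two in Sec. VI. Section VII states what remains open.

## II. Hamiltonian

For a finite interval $\Lambda\subset\mathbb Z$, let

$$
H_\Lambda=\sum_{x,y\in\Lambda}k_{xy}\,a_x^\dagger a_y+\frac U2\sum_{x\in\Lambda}\hat n_x(\hat n_x-1). \tag{1}
$$

Here $k_{xx}=\epsilon_x-\mu$, $k_{xy}=-J$ for nearest neighbors, and $k_{xy}=0$ otherwise. The $\epsilon_x$ are independent, equal to $0$ with probability $p_0\in(0,1)$ and to $U'$ otherwise. The parameters $J,U,U'$ are positive and finite. The entropy per site is

$$
s=-p_0\ln p_0-(1-p_0)\ln(1-p_0)\le\ln2. \tag{2}
$$

A *word* is a finite sequence of on-site energies. An overline denotes the disorder average and $P$ denotes probability. The symbol $|\cdot|$ gives the number of sites of an interval, or the Lebesgue measure of a set of $\mu$. A subscript $\ell$ refers to the interval $[1,\ell]$. Positive constants $C,c$ may change from line to line.

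We fix an arbitrary window $I=[-\mu_0,\mu_0]$ and set $b=2+(\mu_0+3J)/U$. For $\mu\le\mu_0+J$, every ground state obeys $\langle\hat n_x\rangle\le b-1$. To see this, let $x$ be a site with the largest density $n_*$. The inequality $\langle a_x^\dagger[H,a_x]\rangle\ge0$ then gives $Un_*(n_*-1)\le(\mu+2J)n_*$. The same bound holds on rings and with weakened bonds.

Let $E_\Lambda(\mu)$ be the ground-state energy in Fock space. Cutting a chain at one bond raises it by an amount between $0$ and $2bJ$. Hence $E_\Lambda/|\Lambda|$ converges, almost surely and in the mean, to a concave function $e(\mu)$. The density $n=-e'$ is nondecreasing, so $\kappa=n'$ exists almost everywhere.

The function $E_\Lambda$ is piecewise linear with integer slope $-N_\Lambda(\mu)$. We call its kinks *thresholds*. At most $b|\Lambda|$ of them lie below $\mu_0+J$. Let $\Delta_\Lambda(\mu)$ be the distance from $\mu$ to the nearest threshold. Adding or removing one boson costs at least $\Delta_\Lambda$.

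We exclude the countably many $\mu$ that are thresholds of some finite chain or ring, and call the others *generic*. For generic $\mu$ the ground state is unique and positive, by the Perron-Frobenius theorem. Its Green's function is

$$
g_\Lambda(x,y;\tau)=\begin{cases}\langle a_x e^{-\tau(H_\Lambda-E_\Lambda)}a_y^\dagger\rangle,&\tau>0,\\ \langle a_y^\dagger e^{\tau(H_\Lambda-E_\Lambda)}a_x\rangle,&\tau\le0,\end{cases}
\qquad G_\Lambda(x,y)=\int g_\Lambda(x,y;\tau)\,d\tau. \tag{3}
$$

Both functions are symmetric in $x,y$, and

$$
0\le g_\Lambda\le b\,e^{-\Delta_\Lambda|\tau|},\qquad JG_\Lambda\le R_\Lambda:=2b\max(1,J/\Delta_\Lambda). \tag{4}
$$

If $\mu$ moves to $\mu'$ without crossing a threshold, $g_\Lambda$ is multiplied by $e^{(\mu'-\mu)\tau}$. For $0<\theta\le1$, Hölder's inequality therefore gives

$$
JG_\Lambda|_{\mu'}\le\left[(JG_\Lambda)^{1-\theta}(2R_\Lambda)^\theta\right]_{\mu}\qquad\text{if }|\mu'-\mu|\le\tfrac12\theta\Delta_\Lambda(\mu). \tag{5}
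$$

For $\Lambda=[l,l']$, define the end-to-end amplitude $\Gamma_\Lambda=JG_\Lambda(l,l')>0$, with $\Gamma_\emptyset=1$. The inverse localization length is

$$
\gamma(\mu)=-\lim_{\ell\to\infty}\frac1\ell\,\overline{\ln\Gamma_\ell}. \tag{6}
$$

Section IV shows that this limit exists for almost every $\mu$. For hard-core bosons, the Jordan-Wigner transformation identifies it with the usual Lyapunov exponent.

## III. Path switching

The following inequality is of Simon-Lieb type [10]. Such inequalities were recently obtained for the dimer and quantum XY models, the dimer case by switching alternating paths [11]. We use the same device to derive a two-sided version for soft-core bosons in an arbitrary potential.

**Lemma 1.** *Let $H,H'$ have the form (1) on the same finite set, with the same $U$. Let their matrices $k,k'$ be real and symmetric, with nonpositive off-diagonal entries. If both ground states are unique, then*

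$$
|g-g'|(x,y;\tau)\le\sum_{u,v}\int d\tau'\,g'(x,u;\tau-\tau')\,|k_{uv}-k'_{uv}|\,g(v,y;\tau'). \tag{7}
$$

*Proof.* We treat permanents first, then hard-core bosons, then finite $U$.

*Permanents.* For a nonnegative square matrix $W$ with positive permanent, set $W^\#_{ij}=\operatorname{per}W^{(j|i)}/\operatorname{per}W$, where the superscript means that row $j$ and column $i$ are deleted. This is the permanental inverse of Ref. [12]. We claim that, entrywise,

$$
|W^\#-W'^\#|\le W'^\#\,|W-W'|\,W^\#. \tag{8}
$$

A permanent is a sum over matchings of rows with columns. Split each entry into two parallel edges. The *common* edge has weight $\min(W_{uv},W'_{uv})$. The *private* edge has weight $|W_{uv}-W'_{uv}|$ and belongs only to the matrix with the larger entry.

The product $\operatorname{per}W^{(j|i)}\operatorname{per}W'$ is a sum over pairs of matchings. The union of each pair contains one alternating path from column $i$ to row $j$. Follow this path from column $i$, stopping just before the first private edge, and exchange the traversed edges between the two matchings. The weight is unchanged, and there are two cases.

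- If row $j$ was reached, the new pair is a term of $\operatorname{per}W\operatorname{per}W'^{(j|i)}$.
- Otherwise, remove the private edge, which joins some row $u$ and column $v$. Whichever matching contained it, the new pair is a term of $\operatorname{per}W^{(j|v)}\operatorname{per}W'^{(u|i)}$.

In the new pair, the exchanged edges form the whole alternating path from column $i$. The operation is therefore injective in the first case, and injective for each $(u,v)$ in the second. This proves $W^\#\le W'^\#+W'^\#|W-W'|W^\#$. Applying it to the transposed matrices, with $W$ and $W'$ interchanged, gives the other half of (8).

*Hard-core bosons.* Consider $\sum h_{xy}\sigma_x^+\sigma_y^-$ on a finite set $X$, with nonpositive off-diagonal $h_{xy}$. For small $\delta=\beta/m$, the matrix $T=1-\delta h$ is nonnegative. The operator $\mathcal T$ with elements $\operatorname{per}T[S,S']$ between occupied sets $S,S'$ of equal size satisfies

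$$
\mathcal T=1-\delta\sum h_{xy}\sigma_x^+\sigma_y^-+O(\delta^2).
$$

On $X\times\mathbb Z_m$, let $W$ have unit diagonal, entries $W_{(x,t+1),(y,t)}=T_{xy}$, and zeros elsewhere. Expanding in the diagonal entries gives $\operatorname{per}W=\operatorname{Tr}\mathcal T^m$. Deleting row $(y,t')$ and column $(x,t)$ inserts $\sigma_y^+$ at time $t'$ and $\sigma_x^-$ at time $t$.

As $m\to\infty$, Eq. (8) thus becomes (7) for the thermal Green's functions, with $\tau'$ integrated over one period. If the ground states are unique, these functions are bounded by $Ce^{-c|\tau|}$ for $|\tau|\le\beta/2$. Dominated convergence then allows the limit $\beta\to\infty$.

*Finite $U$.* Replace each site by $M$ hard-core sites $(x,i)$, with

$$
h_{(x,i),(y,j)}=\begin{cases}k_{xy}/M,&x\ne y,\\ -U/2,&x=y,\ i\ne j,\\ k_{xx}+U(M-1)/2,&x=y,\ i=j.\end{cases}
$$

Let $c_x=M^{-1/2}\sum_i\sigma^-_{x,i}$. On states symmetric in the labels $i$ at every site, $c_x=(1-\hat n_x/M)^{1/2}a_x$ and $\sum_{i\ne j}\sigma_{x,i}^+\sigma_{x,j}^-=\hat n_x(M-\hat n_x)$. On this subspace the Hamiltonian is therefore (1), with $c_x$ replacing $a_x$ in the hopping terms.

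This operator converges to (1) in each particle-number sector, and it is at least $cN^2-CN$ uniformly in $M$. Once the particle numbers on the connected components are fixed, the lowest state in the full space is unique and positive, hence symmetric. The ground state is thus unique for large $M$, and the Green's function of $c_x$ converges to $g$, with a uniform exponential bound in $\tau$.

Finally, sum the hard-core inequality over the labels of $x$ and $y$ with weight $1/M$. By symmetry, the two Green's functions on the right become those of the operators $c$, each multiplied by $M^{-1/2}$. The remaining label sum gives $M|k_{uv}-k'_{uv}|$, both for $u\ne v$ and for $u=v$. The limit $M\to\infty$ gives (7). The value $\tau=0$ is obtained as a limit from the left. ∎

Now let $x\in B\subset\Lambda$, and obtain $H'$ by cutting the bonds that leave the interval $B$. Write $\partial B$ for the set of these bonds $(u,v)$, with $u\in B$. Integrating (7) over $\tau$, or setting $\tau=0$ and using (4), gives

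$$
G_\Lambda(x,y)\le1_{y\in B}\,G_B(x,y)+J\sum_{(u,v)\in\partial B}G_B(x,u)\,G_\Lambda(v,y), \tag{9}
$$

$$
\left|\langle a_y^\dagger a_x\rangle_\Lambda-1_{y\in B}\langle a_y^\dagger a_x\rangle_B\right|\le bJ\sum_{(u,v)\in\partial B}G_B(x,u). \tag{10}
$$

If instead $H$ and $H'$ differ only in the chemical potential, we obtain

$$
|N_\Lambda(\mu')-N_\Lambda(\mu)|\le b\,|\mu'-\mu|\sum_{x,y}G_\Lambda(x,y)\big|_\mu. \tag{11}
$$

For $z\in B=[l,l']$, apply (9) to the subintervals $[z+1,l']$ and $[l,z-1]$. This gives the splitting inequalities

$$
JG_B(z,l')\le R_B\,\Gamma_{[z+1,l']},\qquad\Gamma_B\le\Gamma_{[l,z-1]}\,R_B\,\Gamma_{[z+1,l']}, \tag{12}
$$

together with the mirror image of the first one.

## IV. Localization length

Binary disorder has no probability density with which to average out resonances. We therefore average over $\mu$. Define

$$
A(\mu)=\sum_{\ell\ge1}\ell^{-3}\left[\overline{(R_\ell/2b)^{3/4}}-1\right],\qquad\alpha(\mu)=2b\,[1+A(\mu)]^{4/3}.
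$$

Each threshold contributes at most $6J$ to the $\mu$-integral of $(R_\ell/2b)^{3/4}-1$. Hence $\int_IA\,d\mu\le10bJ$. Writing $\|X\|_\theta=(\overline{X^\theta})^{1/\theta}$, we get

$$
\|R_\ell\|_{3/4}\le\alpha\,\ell^4,\qquad|\{\mu\in I:\alpha>y\}|\le20bJ\,(2b/y)^{3/4}\quad(y\ge6b). \tag{13}
$$

In particular, $\alpha$ is finite almost everywhere.

**Lemma 2.** *If $\alpha(\mu)<\infty$, the limit (6) exists in $[0,\infty]$. For every $\ell_0\ge2$,*

$$
\gamma\ge-\ell_0^{-1}\left[\overline{\ln\Gamma_{\ell_0-1}}+\ln(\alpha\ell_0^4)+8\right]. \tag{14}
$$

*For every $\gamma_1<\gamma$ there is a constant $K$ such that, for all $\ell$,*

$$
P(\Gamma_\ell>e^{-\gamma_1\ell})\le Ke^{-\ell^{2/3}}. \tag{15}
$$

*Proof.* Fix $\theta_1>0$ and set

$$
\theta_j^{-1}=\theta_1^{-1}+\tfrac43\lceil\log_2j\rceil,\qquad\phi_j=\ln\|\Gamma_{j\ell_0-1}\|_{\theta_j}.
$$

The two amplitudes on the right of (12) are independent. Hölder's inequality and (13) give

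$$
\phi_j\le\phi_{\lfloor j/2\rfloor}+\phi_{\lceil j/2\rceil}+\ln(\alpha\ell_0^4)+4\ln j.
$$

By induction, $\phi_j\le j\phi_1+(j-1)\ln(\alpha\ell_0^4)+4(2j-2-\ln j)$. The induction step uses $j^2\le e^2\lfloor j/2\rfloor\lceil j/2\rceil$.

For a general length $\ell$, take $j=\lfloor\ell/\ell_0\rfloor$, split once more, and bound the amplitude of the short remainder by its $R$. For some $\theta\ge c/\ln\ell$ this gives

$$
\|\Gamma_\ell\|_\theta\le C\ell^4\exp\{j[\phi_1+\ln(\alpha\ell_0^4)+8]\}.
$$

We have $\overline{\ln\Gamma_\ell}\le\ln\|\Gamma_\ell\|_\theta$, and $\phi_1\to\overline{\ln\Gamma_{\ell_0-1}}$ as $\theta_1\to0$. This proves (14) with $\gamma$ defined as a lower limit. Letting $\ell_0\to\infty$ shows that the limit exists. It is nonnegative because $\Gamma_\ell\le R_\ell$.

For (15), choose $\ell_0$ and $\theta_1$ so that the bracket in the last display is less than $-\gamma_1\ell_0$. Markov's inequality bounds the probability by $Ce^{-c\ell/\ln\ell}$. ∎

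The exponent $\gamma$ controls the one-body density matrix. Apply (10) to $B=[-d+1,d-1]$, and use (12), (13), (15) and the Borel-Cantelli lemma. For every $\gamma_1<\gamma$, almost surely, $\langle a_d^\dagger a_0\rangle_\Lambda\le e^{-\gamma_1d}$ for all large $d$ and all $\Lambda\supset[-d,d]$.

## V. Entropy counting

**Theorem 1.** *For all $J$, $U$, $U'$ and $p_0$, the compressibility $\kappa(\mu)$ is zero at Lebesgue-almost every $\mu$ with $\gamma(\mu)>s$.*

The idea is that a threshold is fixed, to accuracy $e^{-2\gamma r}$, by the disorder within distance $r$ of one site. There are only about $e^{2sr}$ typical words of that size. For $\gamma>s$, their thresholds miss almost every $\mu$.

For an integer $K$ and a rational $\gamma_1>s$, let $\mathcal A\subset I$ be the set on which $\alpha\le K$ and (15) holds. Countably many such sets cover $\{\mu\in I:\gamma>s\}$ up to a null set, so it suffices to treat one of them. Choose $s<s'<\sigma<\gamma_2<\gamma_1$. For a large integer $r$, set

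$$
\Lambda=[-r^2,r^2],\qquad\rho=\lfloor\sqrt r\rfloor,\qquad t=e^{\sqrt\rho},\qquad\eta_r=Je^{-2\sigma r}.
$$

### A. Isolation of the resonant region

This step adapts the two-box estimate of multiscale analysis [13]. Call the window $[x-\rho,x+\rho]$ *good at $\mu$* if all its subintervals have $R\le t$, and all those with $\rho$ sites have $\Gamma\le e^{-\gamma_1\rho}$. For $\mu\in\mathcal A$, Eqs. (13) and (15) show that a window is bad with probability at most $C\rho^5t^{-3/4}$.

Choose a net of at most $C\rho t$ points of $\mathcal A$, such that every point of $\mathcal A$ is within $J/(\rho t)$ of the net. Let $\Omega_1$ be the event that at no net point are two disjoint windows centered in $\Lambda$ both bad. Independence gives

$$
P(\Omega_1^c)\le Cr^4\rho^{11}t^{-1/2},
$$

which decays faster than any power of $r$.

Assume $\Omega_1$, take any $\mu\in\mathcal A$, and consider its nearest net point. There is a site $x_0\in\Lambda$ such that every window centered at $x\in\Lambda$ with $|x-x_0|>2\rho$ is good at that point. By (5) with $\theta=1/\rho$, the subintervals of these windows have $R\le2t$ at $\mu$. Those with $\rho$ sites have $\Gamma\le(2t)^{1/\rho}e^{-\gamma_1(\rho-1)}$.

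Let $\Lambda'\subset\Lambda$ be any interval containing such an $x$. Apply (9) and (12) to the intersection of the window with $\Lambda'$. For large $r$,

$$
JG_{\Lambda'}(x,y)\le2t\,1_{|x-y|\le\rho}+e^{-\gamma_2(\rho+1)}\max_{v\in\Lambda',\,|v-x|=\rho+1}JG_{\Lambda'}(v,y). \tag{16}
$$

### B. Locality of the thresholds

Let $Q=[x_0-r,x_0+r]\cap\Lambda$. We show that on $\Omega_1$, for large $r$,

$$
R_Q\le r^{-5}e^{2\sigma r}\quad\Longrightarrow\quad\Delta_\Lambda(\mu)\ge\eta_r. \tag{17}
$$

Fix $y$ and put $F(x)=JG_\Lambda(x,y)$. Let $F_0$ be the maximum of $F$ on the core $|x-x_0|\le2\rho$. Iterating (16) until the core is reached gives

$$
F(x)\le4t+e^{-\gamma_2\max(|x-x_0|-2\rho,\,0)}F_0.
$$

Next let $(u,v)\in\partial Q$, so that $|u-x_0|=r$, and let $x$ be in the core. Iterate (16) inside $Q$, starting from $u$, while the distance from $x_0$ exceeds $3\rho$. The first term of (16) never contributes, so

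$$
JG_Q(u,x)\le e^{-\gamma_2(r-3\rho)}R_Q.
$$

Inserting both bounds into (9) with $B=Q$ yields

$$
F_0\le R_Q+2R_Q\,e^{-\gamma_2(r-3\rho)}\left[4t+e^{-\gamma_2(r-2\rho)}F_0\right].
$$

Since $\sigma<\gamma_2$, the coefficient of $F_0$ on the right tends to zero. Thus $F_0\le2R_Q$, and $F\le3r^{-5}e^{2\sigma r}$ everywhere.

By (11), $|N_\Lambda(\mu')-N_\Lambda(\mu)|\le C/r$ for generic $\mu'$ within $\eta_r$ of $\mu$. The left side is an integer, so it vanishes. This proves (17).

### C. Counting of words

Call a word of at most $2r+1$ letters *typical* if its probability is at least $e^{-s'(2r+1)}$. There are at most $Cre^{2s'r}$ such words.

Let $\Omega_2$ be the event that every subinterval of $\Lambda$ with at most $2r+1$ sites carries a typical word. Subwords of typical words are typical. Hoeffding's inequality therefore gives $P(\Omega_2^c)\le Cr^2e^{-cr}$.

Let $\mathcal N_r\subset I$ be the set of $\mu$ at which some typical word has $R>r^{-5}e^{2\sigma r}$. Each word has at most $Cr$ relevant thresholds, so

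$$
|\mathcal N_r|\le Cr^7e^{-2(\sigma-s')r}.
$$

This is summable. Almost every $\mu$ thus lies in only finitely many $\mathcal N_r$.

For $\mu\in\mathcal A\setminus\mathcal N_r$, Eq. (17) shows that $\Delta_\Lambda(\mu)<\eta_r$ is impossible on $\Omega_1\cap\Omega_2$. These two events do not depend on $\mu$. For any realization, the set of $\mu\in I$ with $\Delta_\Lambda<\eta_r$ has measure at most $2b|\Lambda|\eta_r$. Fubini's theorem gives

$$
\int_{\mathcal A\setminus\mathcal N_r}\frac{P(\Delta_\Lambda(\mu)<\eta_r)}{\eta_r}\,d\mu\le2b|\Lambda|\left[P(\Omega_1^c)+P(\Omega_2^c)\right].
$$

The right side is summable in $r$. Hence, for almost every $\mu\in\mathcal A$,

$$
P(\Delta_\Lambda(\mu)<\eta_r)=o(\eta_r). \tag{18}
$$

### D. Thermodynamic limit

Fix such a $\mu$ at which $n$ is differentiable. Choose a generic continuity point $\mu'$ of $n$ in $[\mu+\eta_r/8,\,\mu+\eta_r/4]$.

By (15) and (18), the following holds with probability $1-o(\eta_r)$: $\Delta_\Lambda(\mu)\ge\eta_r$, and both $[1,r^2]$ and $[-r^2,-1]$ have $\Gamma\le e^{-\gamma_1r^2}$. In that case $\Lambda$ has the same ground state at $\mu$ and $\mu'$. Equation (12), and (5) with $\theta=1/2$, give

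$$
JG_\Lambda(0,\pm r^2)\le Ce^{2\sigma r-\gamma_1r^2/2}=o(\eta_r)
$$

at both chemical potentials.

By (10), in any chain containing $\Lambda$, the values of $\langle\hat n_0\rangle$ at $\mu$ and $\mu'$ then differ by $o(\eta_r)$. On the complementary event they differ by at most $b$. Averaging over the disorder and over the position in a long chain gives $n(\mu')-n(\mu)=o(\eta_r)$. Since $\mu'-\mu\ge\eta_r/8$, we obtain $\kappa(\mu)=0$. This proves Theorem 1. ∎

## VI. Rare regions

### A. Barriers

Choose one value $\epsilon\in\{0,U'\}$ and let $q$ be its probability. We call sites with this energy *barrier sites*. Put $\tilde\mu=\mu-\epsilon$ and $j=\max(0,\lceil\tilde\mu/U\rceil)$. For one isolated barrier site, $JG$ equals

$$
\lambda(\mu)=J\left[\frac{j+1}{Uj-\tilde\mu}+\frac{j}{\tilde\mu-U(j-1)}\right], \tag{19}
$$

where the second term is absent if $j=0$. The region $\lambda<1/2$ consists of the vacuum and the mean-field Mott lobes of the corresponding clean chain.

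**Theorem 2.** *Suppose $\lambda\le\lambda_0<1/2$ on a measurable set $S\subset I$, and let $S_*=\{\mu\in S:\gamma(\mu)\le s\}$.*

*(a) For every positive integer $\nu$, $|S_*|\le CJ\lambda_0^\nu$ once $\lambda_0$ is small enough. The constant and the required smallness depend only on $\nu$, $q$ and $b$.*

*(b) For fixed $\lambda_0$, $|S_*|\le CJe^{-c/(1-q)}$ once $1-q$ is small enough. The constants and the required smallness depend only on $\lambda_0$ and $b$.*

*Proof.* In an interval consisting only of barrier sites, iterate (9) with single-site sets $B$. This gives

$$
JG(x,y)\le\frac{(2\lambda_0)^{|x-y|+1}}{1-2\lambda_0}, \tag{20}
$$

also if some bonds are weakened. A run of $m$ barrier sites thus has $\Gamma\le T_m:=(2\lambda_0)^m/(1-2\lambda_0)$.

Let $\ell=(m+1)\lceil q^{-m}\rceil$. Divide $[1,\ell-1]$ into $\lceil q^{-m}\rceil$ blocks of $m$ sites, separated by single sites. The number $Z$ of blocks consisting only of barrier sites satisfies $1\le\overline Z\le2$.

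Apply (12) at the separators adjacent to these blocks. There are at most $2Z$ splittings, and at most $Z+1$ other pieces remain. If $R_*$ is the largest $R$ among all subintervals, then

$$
\Gamma_{\ell-1}\le T_m^Z\,R_*^{3Z+1}.
$$

By (13), $\|R_*\|_{3/4}\le\alpha\ell^7$. It follows that $Y=\max\{0,\ln(R_*/\alpha\ell^9)\}$ has mean at most $\frac43\ell^{-3/2}$. Since $3Z+1\le2\ell$,

$$
\overline{(3Z+1)\ln R_*}\le7\ln(\alpha\ell^9)+2.
$$

For $T_m\le1$, Eq. (14) now yields

$$
\gamma\ge\ell^{-1}\left[\ln(1/T_m)-8\ln\alpha-67\ln\ell-10\right]. \tag{21}
$$

Discard the $\mu$ with $\alpha>(2\lambda_0)^{-m/16}$. In both cases of the theorem, Eq. (13) bounds their measure by $CJ(2\lambda_0)^{3m/64}$. For the remaining $\mu$, the bracket in (21) is at least

$$
\tfrac m2\ln(1/2\lambda_0)+\ln(1-2\lambda_0)-67\ln\ell-10.
$$

For (a), take $m=22\nu$. Then $\ell$ is fixed, and $\gamma>\ln2\ge s$ for small $\lambda_0$.

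For (b), take $m=\lfloor1/(1-q)\rfloor$, so that $\ell\le4(m+1)$ when $q\ge1/2$. As $q\to1$, we eventually have $\gamma\ge\frac1{10}\ln(1/2\lambda_0)$, whereas $s\to0$. ∎

### B. Absence of a gap

We must still show that the preceding results do not merely describe Mott lobes. If $n$ is not constant in any neighborhood of $\mu$, then $\Delta_\Lambda(\mu)\to0$ almost surely as $\Lambda$ grows. Otherwise $e$ would be affine near $\mu$. It therefore suffices to show that $n$ increases strictly.

Let $e_c$ and $n_c$ be the energy per site and the density of the clean chain with $\epsilon_x\equiv0$. Define

$$
I_0=\left(-2J,\;-2J+\frac{JU}{8J+2U}\right). \tag{22}
$$

**Theorem 3.** *(a) The density $n$ is strictly increasing on every interval on which one of the functions $n_c(\mu)$, $n_c(\mu-U')$ takes no integer value. For all couplings, this includes $I_0$ and $I_0+U'$.*

*(b) Suppose $\lambda\le\lambda_0$ with $2\lambda_0<q^4$ on an open interval on which $n$ is not constant. Then $n$ is not Lipschitz on that interval.*

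*Proof of (a).* We first make Lifshitz's rare-region argument, used in Refs. [5,7], precise. Write

$$
D_\eta f(\mu)=2f(\mu)-f(\mu-\eta)-f(\mu+\eta),
$$

which is nonnegative for concave $f$. Given a word $w$, divide a long chain into blocks of length $|w|$ and cut out those that carry $w$. Each such block requires at most two cuts, and all other pieces have concave energies. Hence

$$
D_\eta e\ge\frac{P(w)}{|w|}\left(D_\eta E_w-8bJ\right).
$$

For a clean word, $0\le E_w-|w|e_c\le2bJ$. Taking $|w|$ large shows that $D_\eta e_c>0$ implies $D_\eta e>0$. The same holds with $e_c(\mu-U')$. A plateau of $n$ is therefore a plateau of both clean densities.

*Clean plateaus have integer density.* This is the quantization rule familiar from Ref. [14]; we prove the form needed here. Suppose $e_c$ is affine on an open interval. Since $E_\ell-\ell e_c$ is bounded, the number of thresholds of the clean chain in a smaller closed interval is bounded uniformly in $\ell$. Along a subsequence these thresholds converge. There is thus a generic $\mu$ in the plateau with $\Delta_\ell\ge\Delta>0$ along that subsequence.

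For real $f$, let $a(f)=\sum f_xa_x$. The spectral representation of $G_\ell$ gives

$$
0\le\langle f,G_\ell f\rangle\le\Delta^{-2}\big\langle[a(f),[H,a^\dagger(f)]]\big\rangle=\Delta^{-2}\Big(\langle f,kf\rangle+2U\sum_xf_x^2\langle\hat n_x\rangle\Big)\le C\|f\|^2.
$$

The first and last columns of $G_\ell$ thus have bounded Euclidean norm. For a large enough $\ell$ in the subsequence, some site $x_*$ satisfies $J[G_\ell(x_*,1)+G_\ell(x_*,\ell)]\le1/2$.

On a clean ring of $L$ sites, iterate (9) with translates of this interval. This gives $G_{\rm ring}(x,y)\le C\,2^{-\operatorname{dist}(x,y)/\ell}$, uniformly in $L$. Now use (7), with the ring as $H'$, to compare its density with the density at the center of an isolated arc of $\lfloor L/2\rfloor$ sites. The difference is at most $Ce^{-cL}$.

The same arc serves for the rings with $L$ and $L+1$ sites. Their particle numbers therefore obey

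$$
\left|\frac{N_L}{L}-\frac{N_{L+1}}{L+1}\right|\le Ce^{-cL}.
$$

For large $L$ this forces $(L+1)N_L=LN_{L+1}$, so $N_L/L$ is an integer. Its limit $n_c(\mu)$ is an integer as well.

*The interval $I_0$.* It remains to show that $0<n_c<1$ on $I_0$. We have $e_c(-2J)=0$. For $\mu>-2J$, a long chain lowers its energy by taking one boson, so $e_c<0$ and $n_c>0$.

For the upper bound, let $\delta=JU/(4J+U)$. At $\mu=-2J+\delta$, the clean ring Hamiltonian is

$$
J\sum_x(a_x-a_{x+1})^\dagger(a_x-a_{x+1})+\frac U2\sum_x\hat n_x(\hat n_x-1)-\delta N.
$$

Drop every second term of the first sum, which leaves independent pairs of sites. Without the term $-\delta N$, a pair holding $j$ bosons has energy at least $\delta(j-1)$:

- For $j\le1$, the energy is nonnegative.
- For $j=2$, it is at least $2J+U/2-\sqrt{4J^2+U^2/4}\ge2\delta$.
- For $j\ge3$, the interaction alone gives $Uj(j-2)/4\ge\delta(j-1)$.

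Thus $e_c(-2J+\delta)\ge-\delta/2$. Concavity and $e_c\le0$ now give $n_c(-2J+\delta')\le\delta/[2(\delta-\delta')]<1$ for $\delta'<\delta/2$. ∎

*Proof of (b).* We adapt Halperin's single-particle argument [15]. Since $n$ is not constant, there are an interval $[\mu-\eta,\mu+\eta]$ inside the given one and a word $w$ with $D_\eta E_w(\mu)>8bJ$.

Let $w_m$ be $w$ with $m$ barrier sites attached at each end. Then $D_\eta E_{w_m}(\mu)>0$, so $w_m$ has a threshold $\mu_m\in(\mu-\eta,\mu+\eta)$. Consequently $D_{\eta'}E_{w_m}(\mu_m)\ge\eta'$ for every $\eta'>0$.

Consider a run $B$ of $2m$ barrier sites in any chain, and multiply its central bond $(x,x+1)$ by $z\in[0,1]$. The cost of cutting this bond is

$$
2J\int_0^1\langle a_x^\dagger a_{x+1}\rangle_z\,dz.
$$

By (10) and (20), the expectation may be taken in the isolated run $B$, with an error of at most $C(2\lambda_0)^m$. By (11) and (20), this run has no threshold in the given interval, so its ground state does not depend on $\mu$.

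The cost of the cut is therefore a constant plus an error of at most $C(2\lambda_0)^m$. The required ground states are unique for almost every $(\mu,z)$, and the conclusion extends to all $\mu$ by continuity of the energies.

Now divide a long chain into blocks of length $|w|+4m$. In every block that carries $w_{2m}$, cut both runs at their centers, which isolates a copy of $w_m$. The constants cancel in $D_{\eta'}$, and we obtain

$$
D_{\eta'}e(\mu_m)\ge\frac{P(w)\,q^{4m}}{|w|+4m}\left[\eta'-C(2\lambda_0)^m\right].
$$

With $\eta'=2C(2\lambda_0)^m$, the ratio $D_{\eta'}e(\mu_m)/\eta'^2$ diverges as $m\to\infty$. It would be bounded if $n$ were Lipschitz. ∎

### C. Quantum phases

The three theorems combine in the following regimes. The integer $\nu$ is arbitrary.

*Strong impurities.* Fix any $J$, $U$ and $p_0$. On $I_0$, the impurity sites are barriers with $\lambda\le J/U'$. For large $U'/J$, the system is gapless throughout $I_0$, and $n$ is Lipschitz on no subinterval. Nevertheless, $\kappa=0$ and the one-body density matrix decays exponentially, except on a subset of measure $O(J(J/U')^\nu)$. The length of $I_0$ does not depend on $U'$, so the exceptional fraction tends to zero faster than any power.

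*Weak hopping.* Fix $p_0$, $\mu_0/U$ and a non-integer ratio $U'/U$. At every $\mu$, at least one of $\mu$ and $\mu-U'$ lies at distance of order $U$ from the multiples of $U$. The corresponding sites have $\lambda\le CJ/U$. Hence $\kappa=0$ throughout $I$, except on a set of measure $O(J(J/U)^\nu)$. This covers every filling in the window. The gapless interval $I_0$ alone has length close to $J/2$.

*Dilute impurities.* Let $p_0\to1$ with the couplings fixed, and suppose the host sites have $\lambda\le\lambda_0<1/2$ on $I_0+U'$. This impurity band is gapless for every $p_0<1$. It is incompressible outside a set of measure $O(Je^{-c/(1-p_0)})$.

## VII. Conclusions

We have shown that the interacting chain with binary disorder can be compressible only where its localization length is at least $1/s$, apart from a null set of chemical potentials. This holds at every finite repulsion. The extremely small compressibility observed for hard-core bosons in Ref. [7] thus has an exact counterpart at finite $U$. In the regimes of Sec. VI C, the derivative $dn/d\mu$ vanishes on most of the gapless windows, although every finite difference of $n$ there is positive.

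The mechanism is the finite entropy of the disorder, and no particle-hole symmetry is involved. Sections II–V use only that the on-site energies are independent, identically distributed, and take finitely many nonnegative values. Theorem 1 therefore holds for any such distribution, with $s$ its Shannon entropy.

The results have three limitations. They concern one dimension and are stated with respect to Lebesgue measure in $\mu$, not at fixed density. We make no claim about $\kappa$ where $\gamma\le s$. Finally, the exceptional set in Theorem 2 is shown to be very small, but not to have measure zero, as it does for hard-core bosons at strong disorder [9]. A lower bound $\gamma>s$ uniform in $\mu$ would, by Theorem 1, make the equation of state purely singular at finite $U$. That bound remains open.
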